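\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,array,float}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
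\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\parskip=4pt

\title[Dirac index and multiplicities]{Dirac index and multiplicities for arbitrary Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_\R$ be a connected simple Lie group with finite center and a compact Cartan subgroup. Mehdi, Pand\v zi\'c, Vogan and Zierau expressed the Dirac index polynomial as an integer combination of multiplicities in the associated cycle, under a Springer condition on the group and a bound on the size of the module. We remove both hypotheses. When the Springer condition fails, the multiplicity is replaced by an explicit higher moment of the isotropy representation. For modules of any size we define harmonic multiplicity polynomials along the relevant orbits, which need not be maximal in the associated variety, and prove the formula with the same constants. The constants are given by one closed formula.
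\end{abstract}

\maketitle

\section*{Introduction}

Let $G_\R$ be a connected noncompact simple Lie group with finite center, not necessarily linear, whose maximal compact subgroup $K_\R$ has the same rank as $G_\R$. The $K_\R$-types of a Harish-Chandra module $X$ determine both its Dirac index $DI_v(X)$ and its associated cycle. As $X$ moves in a coherent family $X(\lambda)$, the dimension of the Dirac index is a polynomial $DI_p(X)$ in $\lambda$. It lies in the irreducible Weyl group representation $\sigma_K$ generated by the Weyl dimension polynomial $P_K$ of $K_\R$ (\cite[\S5]{MPV}). Settling a conjecture from \cite{MPV}, Mehdi, Pand\v zi\'c, Vogan and Zierau \cite[Theorem A]{MPVZ} proved for linear groups that
\begin{equation}\tag{$*$}
DI_p(X)=\sum_k c_k\,m_k(X).
\end{equation}
They assume that $\sigma_K$ is \emph{Springer}, meaning that it is the representation $\pi(\cO^\C,1)$ attached to a nilpotent orbit $\cO^\C$ with the trivial local system. They also assume that $AV(\ann X)\subset\overline{\cO^\C}$. The $m_k(X)$ are the multiplicities of the real forms of $\cO^\C$ in the associated cycle. The $c_k$ were shown to be integers by computing them case by case in \cite{MPVZ,MPVZ2}, with a computer for the exceptional groups.

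The first hypothesis excludes $Sp(p,q)$, $SO_e(2p,2q+1)$ with $p>q+1$, and $F_{4(-20)}$. The second excludes all modules of Gelfand--Kirillov dimension greater than $n=\frac12\dim G_\R/K_\R$. The introduction of \cite{MPV} suggests that for these larger modules the index polynomial should measure something like multiplicities of $\cO^\C$, although this orbit is no longer a leading term. The purpose of this article is to prove a version of $(*)$ for all groups and all modules.

Here is the setting for the statements. In \S\ref{sec:orbit} we attach to $G_\R$, using only its compact and noncompact roots, an integer $r\ge0$ and a nilpotent orbit $\cO^\C$ of dimension $2(n+r)$. We also obtain certain real forms $\cO_k=K\cdot x_k$ of $\cO^\C$, and commuting semisimple elements $H_1,\dots,H_r$ that centralize all the $x_k$. Let $\gamma_k(H)$ be half the trace of $H$ on the tangent space to $\cO_k$ at $x_k$. For a virtual representation $\tau$ of the stabilizer $K^{x_k}$ put
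\[
\dim_r(\tau)=\tr\Big(\prod_{j=1}^r\big(\tau(H_j)+\gamma_k(H_j)\big)\Big).
\]
For $r=0$ this is $\dim\tau$. Call $X$ \emph{small} if $G\cdot AV(X)$ contains no orbit strictly above $\cO^\C$ in the closure order. This holds, for instance, if $X$ has Gelfand--Kirillov dimension at most $n+r$. A small module has an isotropy representation $\tau_k(X)$ of $K^{x_k}$, possibly zero, whose dimension is the multiplicity of $\overline{\cO}_k$ (\cite{Vogan91}).

\begin{ThmA}
There are nonzero integers $c_k$, given by \eqref{eqn:c}, such that
\[
\dim DI_v(X)=\sum_k c_k\dim_r\big(\tau_k(X)\big)
\]
for every small Harish-Chandra module $X$. We have $r=0$ if and only if $\sigma_K$ is Springer, and then $\sigma_K=\pi(\cO^\C,1)$.
\end{ThmA}

For $r=0$ this contains the theorem of \cite{MPVZ}. For $r>0$ it shows that $DI_p(X)$ vanishes below Gelfand--Kirillov dimension $n+r$, where the bound of \cite[Prop.~5.6]{MPV} is $n$, and it computes $DI_p(X)$ in dimension $n+r$. Our main result has no restriction on the size of $X$.

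\begin{ThmB}
To each virtual Harish-Chandra module $X$ with regular infinitesimal character, Definition~\ref{def:m} attaches polynomials $m_k(X)\in\sigma_K$. They are additive in $X$ and have the following properties.
\begin{enumerate}
\item $m_k(X)$ depends only on the classes of the sheaves $\gr X(\lambda)$ in a neighborhood of $\cO_k$.
\item If $X$ is a small module, then $m_k(X)(\lambda)=\dim_r\big(\tau_k(X(\lambda))\big)$. For $r=0$ this is the usual multiplicity polynomial.
\item With the integers $c_k$ of Theorem A, $DI_p(X)=\sum_kc_k\,m_k(X)$ for every $X$.
\end{enumerate}
\end{ThmB}

The ordinary associated cycle does not suffice in either theorem (\S\ref{sec:sharp}). Equal rank is what is needed to define a nonzero Dirac index.

Both theorems come from an exact formula (Theorem~\ref{thm:loc}) for the character of $DI_v(X)$ on a subtorus of $K$. The subtorus is chosen so that its fixed points in the nilpotent cone form $2^l$ linear subspaces, and each subspace contributes one term. An inspection of root subsystems of rank at most four then gives
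\[
c_k=\pm\,2^{b}\cdot\#\{\text{subspaces whose generic point lies in }\cO_k\},\qquad \sum_k|c_k|=2^{l+b}.
\]
Here $2b$ is the dimension of the degree $3$ part of the Dynkin grading for $\cO^\C$. Lie algebra homology is used to control the terms in a coherent family. Tables of constants are in \S\ref{sec:comp}.

Several of the ideas are borrowed. The fixed point argument is an elementary case of localization in equivariant K-theory \cite{Thomason}, and our transverse characters are K-theoretic versions of equivariant multiplicities \cite{Rossmann}. Proposition~\ref{prop:char} is an analogue of the character formulas for finite $W$-algebras of standard Levi type \cite{BGK,Losev}. Extracting a polynomial from a Laurent expansion of a character is modelled on \cite{King}.

\noindent{\bf Notation.} Write $\fg=\fk+\fp$ for the complexified Cartan decomposition, $K$ for the complexification of $K_\R$, and $G$ for the adjoint group of $\fg$. Fix a maximal torus $T\subset K$ with Lie algebra $\fh$. The roots are $\Delta=\Delta_c\cup\Delta_n$ (compact and noncompact), the Weyl groups are $W$ and $W_K$, and $d=\frac12\#\Delta_c=\deg P_K$. The Killing form identifies $\fh^*$ with $\fh$ and $\fp^*$ with $\fp$. Harish-Chandra modules have finite length. Thus $\gr X$ is a finitely generated $K$-equivariant $\C[\fp]$-module supported in the nilpotent cone $\cN_\theta\subset\fp$. Its class in the Grothendieck group of such modules is independent of the good filtration and additive in $X$ (\cite[\S2]{Vogan91}). Characters are regarded as functions on $\fh$, or as formal series of exponentials. For a weight $\beta$ we put
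\[
[\beta]=e^{\beta/2}-e^{-\beta/2}.
\]

\section{Dirac index and Koszul homology}\label{sec:koszul}

A positive system $\Delta^+$ determines half spin modules $S^\pm$ with $\ch S^+-\ch S^-=\prod_{\beta\in\Delta_n^+}[-\beta]$. Another positive system changes $S^+-S^-$ at most by a sign. The Dirac index is
\[
DI_v(X)=X\otimes S^+-X\otimes S^-,
\]
a finite-dimensional virtual representation of the spin cover of $K$ (\cite[\S3]{MPV}). If $E$ is a representation of $T$ and $M$ is a finitely generated $T$-equivariant $\C[E]$-module, put
\[
\kappa_E(M)=\sum_i(-1)^i\ch\Tor_i^{\C[E]}(M,\C),
\]
where $\C$ is the residue field at $0$.

\begin{Lem}\label{lem:koszul}
$\prod_{\beta\in\Delta_n^+}[\beta]\cdot\ch DI_v(X)=\kappa_\fp(\gr X)$.
\end{Lem}
\begin{proof}
We have $(S^+-S^-)\otimes(S^+-S^-)^*=\sum_i(-1)^i\wedge^i\fp$. So the left side is the character of $\sum_i(-1)^iX\otimes\wedge^i\fp$. This is the Euler characteristic of the Koszul complex $\gr X\otimes\wedge^\bullet\fp$, in which every $K$-isotypic subcomplex is finite-dimensional.
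\end{proof}

\begin{Def}
A set $\Gamma=\{\beta_1,\dots,\beta_l\}$ of mutually orthogonal noncompact roots is \emph{admissible} if the only roots in its linear span are the $\pm\beta_i$.
\end{Def}

Fix an admissible set. Let $\fs=\bigcap_i\ker\beta_i$, and let $T_\Gamma\subset T$ be the subtorus with Lie algebra $\fs$. The centralizer of $\fs$ is a Levi subalgebra $\fl\simeq\fs\oplus\mathfrak{sl}_2^{\,l}$ with $\fl\cap\fk=\fh$. Its Weyl group is denoted by $W_L$. Call $\xi\in\fs$ \emph{generic} if no root outside $\pm\Gamma$ vanishes on it. Choose a generic $\xi_0$ on which the roots are real. Let $\fu$ be the sum of the root spaces for the roots positive on $\xi_0$, and take $\Delta^+=\Gamma\cup\Delta(\fu)$. A weight $\nu$ of $\fs$ is called positive if $\nu(\xi_0)>0$, and a subscript $\nu$ denotes an $\fs$-weight space. Put
\[
D_c=\prod_{\alpha\in\Delta(\fu\cap\fk)}[\alpha],\qquad D_n=\prod_{\beta\in\Delta(\fu\cap\fp)}[\beta].
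\]
Neither vanishes identically on $\fs$, and $\Delta(\fu\cap\fk)=\Delta_c^+$.

Let $V=\fl\cap\fp$, the space of $T_\Gamma$-fixed vectors in $\fp$, and let $V'$ be its $T$-stable complement. For $\eps\in\Omega=\{\pm1\}^l$ set
\[
L_\eps=\bigoplus_i\fg^{(-\eps_i\beta_i)}\subset V.
\]
Then $\cN_\theta\cap V=\bigcup_\eps L_\eps$. Choose $x_\eps$ in the open $T$-orbit of $L_\eps$. The $x_\eps$ are principal nilpotent elements of $\fl$, so they all lie in one $G$-orbit.

Let $Z$ be a finitely generated $T$-equivariant $\C[V]$-module supported in $\cN_\theta\cap V$. Its $T_\Gamma$-weight spaces $Z_\nu$ are submodules. Define
\[
\mult_\eps(Z)=\sum_\nu(\text{length of $Z_\nu$ at the generic point of $L_\eps$})\,e^\nu .
\]

\begin{Lem}\label{lem:mult}
\textup{(1)} The $T$-weight spaces of $Z$ are finite-dimensional, and
\[
\mult_\eps(Z)=\sum_{\eta\bmod\Z\Gamma}\Big(\lim_{N\to\infty}\dim Z_{\eta+N\sum\eps_i\beta_i}\Big)e^{\eta}|_\fs ,
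\]
where $\eta$ runs over the characters of $T$.

\noindent\textup{(2)} $\kappa_V(Z)$ is divisible by $\prod_i[\beta_i]$, and the restriction of the quotient to $\fs$ is $\sum_\eps\eps_1\cdots\eps_l\mult_\eps(Z)$.
\end{Lem}
\begin{proof}
The $\beta_i$ are linearly independent, so the $T$-stable irreducible closed subsets of $L_\eps$ are its coordinate subspaces $L'$. Hence $Z$ has a finite filtration with quotients $\C[L']\otimes\C_\eta$. By additivity we may assume that $Z$ is such a quotient, and then (1) is clear.

We have $\kappa_V(Z)=e^\eta\prod(1-e^{-\beta})$, the product being over the weights $\beta$ of $V/L'$. These include at least one of $\pm\beta_i$ for each $i$, which gives the divisibility. If $\dim L'<l$, then both signs occur for some $i$, and the quotient vanishes on $\fs$. If $L'=L_\eps$, the weights are the $\eps_i\beta_i$, and $(1-e^{-\eps_i\beta_i})/[\beta_i]$ equals $\eps_i$ on $\fs$.
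\end{proof}

For a finitely generated $K$-equivariant $\C[\fp]$-module $M$ supported in $\cN_\theta$, put
\[
\ell_\eps(M)=\sum_i(-1)^i\mult_\eps\Tor_i^{\C[\fp]}(M,\C[V]).
\]
This is additive in $M$. We write $\ell_\eps(X)=\ell_\eps(\gr X)$.

\begin{Prop}\label{prop:fix}
On $\fs$ we have $D_n\ch DI_v(X)=\sum_\eps\eps_1\cdots\eps_l\,\ell_\eps(X)$.
\end{Prop}
\begin{proof}
The change of rings spectral sequence gives
\[
\kappa_\fp(M)=\sum_i(-1)^i\kappa_V\big(\Tor_i^{\C[\fp]}(M,\C[V])\big).
\]
Substitute this in Lemma~\ref{lem:koszul}, divide by $\prod_i[\beta_i]$, and apply Lemma~\ref{lem:mult}(2).
\end{proof}

\section{Transverse characters}\label{sec:trans}

Let $x=x_\eps$. The conormal space to $K\cdot x$ at $x$ is $[\fk,x]^\perp\cap\fp=\fp^x$. Put $p_\nu=\dim\fp^x_\nu$ and
\[
\Lambda_\eps=\prod_{\nu\ne0}(1-e^\nu)^{p_\nu},\qquad \gamma_\eps=\frac12\sum_\nu p_\nu\,\nu .
\]
Since $\fs$ has trace zero on $\fp$, the weight $\gamma_\eps$ is also half the trace of $\fs$ on the tangent space $[\fk,x]$.

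\begin{Def}
The \emph{transverse character} of $M$ at $x_\eps$ is the rational function $\chi_\eps(M)=\ell_\eps(M)/\Lambda_\eps$ on $T_\Gamma$. We write $\chi_\eps(X)=\chi_\eps(\gr X)$.
\end{Def}

It is additive, and it depends only on the restriction of $M$ to a neighborhood of $K\cdot x_\eps$. In particular it vanishes if $x_\eps$ is not in the support of $M$.

Suppose that $\cO=K\cdot x$ is open in the support of $M$, and let $I$ be the ideal of the support. Near $\cO$, each $I^jM/I^{j+1}M$ is an equivariant coherent sheaf on $\cO$, hence a vector bundle. The sum of the fibers at $x$ is the \emph{isotropy representation} $\tau$ of $K^x$ (\cite[\S2]{Vogan91}).

\begin{Prop}\label{prop:iso}
If $K\cdot x_\eps$ is open in the support of $M$, then $\chi_\eps(M)=\ch\tau|_\fs$.
\end{Prop}
\begin{proof}
By additivity we may assume that near $x$ the module $M$ is a vector bundle on $\cO$ with fiber $\tau$. Since $T_\Gamma$ is a torus, we can choose formal coordinates on $\fp$ at $x$ that are weight vectors, in such a way that $\cO$ is cut out by some of them. These normal coordinates have the weights of $\fp^x$. We can also trivialize the bundle equivariantly on the formal neighborhood.

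The fixed locus $V$ is cut out by the coordinates of nonzero weight, so their Koszul complex computes $\Tor^{\C[\fp]}(M,\C[V])$. Among them, those tangent to $\cO$ form a regular sequence on $M$, and the normal ones act by zero. Thus, after completion, $\Tor_i$ is a vector bundle on the smooth scheme $\cO\cap V$ with fiber $\tau\otimes\wedge^i\big(\bigoplus_{\nu\neq0}\fp^x_\nu\big)$. Near $x$ we have $\cO\cap V=L_\eps$, because $T\cdot x\subset\cO\cap V\subset\bigcup_{\eps'}L_{\eps'}$. Hence $\ell_\eps(M)=\Lambda_\eps\ch\tau$.
\end{proof}

Define functions on $\fs$, and a sign, by
\[
D_x=\prod_{\nu>0}[\nu]^{\dim\fg^x_\nu},\qquad \Phi=\frac{D_x}{D_c},\qquad s(\eps)=\eps_1\cdots\eps_l\,(-1)^{\dim\fu\cap\fp^{x_\eps}}.
\]
The function $D_x$ does not depend on $\eps$, since the $x_\eps$ are conjugate under the centralizer of $\fs$ in $G$.

\begin{Thm}\label{thm:loc}
For every admissible set and every virtual Harish-Chandra module $X$,
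\[
\ch DI_v(X)|_\fs=\Phi\sum_{\eps\in\Omega}s(\eps)\,e^{\gamma_\eps}\chi_\eps(X).
\]
\end{Thm}
\begin{proof}
Since $\fp^x$ is dual to $\fp/[\fk,x]$, we have $p_{-\nu}=\dim\fp_\nu-\dim\fk_\nu+\dim\fk^x_\nu$. Thus $p_\nu+p_{-\nu}=\dim\fg^x_\nu+\dim\fp_\nu-\dim\fk_\nu$. Now use $1-e^{\pm\nu}=\mp e^{\pm\nu/2}[\nu]$ for $\nu>0$. This gives
\begin{equation}\label{eqn:ratio}
\eps_1\cdots\eps_l\,\Lambda_\eps/D_n=s(\eps)\,e^{\gamma_\eps}\Phi ,
\end{equation}
and the theorem follows from Proposition~\ref{prop:fix}.
\end{proof}

The group $W_\Gamma=\{w\in W_K: w\Gamma\subset\pm\Gamma\}$ acts on $\fs$. It acts on $\Omega$ by $wL_\eps=L_{w\eps}$.

\begin{Lem}\label{lem:sym}
\textup{(1)} $x_\eps$ and $x_{\eps'}$ are $K$-conjugate if and only if $\eps'\in W_\Gamma\,\eps$.

\noindent\textup{(2)} An element $w\in W_\Gamma$ carries $\chi_\eps(X)$, $\gamma_\eps$ and $s(\eps)\Phi$ to $\chi_{w\eps}(X)$, $\gamma_{w\eps}$ and $s(w\eps)\Phi$.
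\end{Lem}
\begin{proof}
The centralizer of $T_\Gamma$ in $K$ is connected with Lie algebra $\fh$, so it is $T$. Hence $T_\Gamma$ is a maximal torus of each $K^{x_\eps}$. If $gx_\eps=x_{\eps'}$ with $g\in K$, then by conjugacy of maximal tori in $K^{x_{\eps'}}$ we may assume that $g$ normalizes $T_\Gamma$. It then normalizes $T$ and represents an element of $W_\Gamma$. The converse is clear.

In (2), the claims for $\chi_\eps$ and $\gamma_\eps$, and the same claim for $\Lambda_\eps$, follow from $K$-equivariance. Write
\[
\frac{\eps_1\cdots\eps_l}{D_n}=\frac{\prod_i[\eps_i\beta_i]}{\prod_{\beta\in\Delta_n^+}[\beta]}.
\]
The denominator on the right is $\pm\ch(S^+-S^-)$, so it is $W_K$-invariant. The element $w$ carries the numerator for $\eps$ to the numerator for $w\eps$. Now apply \eqref{eqn:ratio}.
\end{proof}

\section{The orbit $\cO^\C$}\label{sec:orbit}

We now choose $\Gamma$ so that $\Phi$ has no zero at the origin.

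\begin{Def}
An admissible set is \emph{optimal} if it maximizes $\sum_i\IP{\beta_i}{\beta_i}^{-1}$.
\end{Def}

Group the nonzero weights of $\fs$ in $\fg$ by the line they span. For one such line, the roots whose restrictions lie on it form a root system of rank $l+1$. Its simple roots are the $\beta_i$ and one further root $\alpha$. If $\nu=\alpha|_\fs$, the positive weights on the line are of the form $j\nu$ with $j$ a positive integer. The $\beta_i$ are orthogonal, so every edge of the Dynkin diagram contains $\alpha$. The component of $\alpha$ is therefore of type $A_1$, $A_2$, $B_2$ or $G_2$, or of type $A_3$, $B_3$, $C_3$ or $D_4$ with $\alpha$ the central node. We call this the \emph{type} of the line.

Table 1 lists the spaces $\fg_{j\nu}$ as tensor products of irreducible modules for the factors $\mathfrak{sl}_2$ of $\fl$, each denoted by its dimension. The number $\dim\fg^x_{j\nu}$ is the number of irreducible constituents under the diagonal $\mathfrak{sl}_2$. To find $\dim\fk_{j\nu}$, note that a root $j\alpha+\sum n_i\beta_i$ is compact exactly when $\sum n_i$ is even, unless $\alpha$ is noncompact and $j$ is odd, in which case the rule is reversed. The last column is the contribution of the line to $\Phi$.

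\begin{table}[H]
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|l|l|l|c|}
\hline
type & $\fg_\nu,\ \fg_{2\nu},\ \fg_{3\nu}$ & $(\dim\fg^x_{j\nu},\dim\fk_{j\nu})$ & factor\\ \hline
$A_1$, $\alpha$ compact & $\mathbf1$ & $(1,1)$ & $1$\\
$A_2$ & $\mathbf2$ & $(1,1)$ & $1$\\
$A_3$ & $\mathbf2\otimes\mathbf2$ & $(2,2)$ & $1$\\
$C_3$ & $\mathbf2\otimes\mathbf2,\ \mathbf3$ & $(2,2),(1,1)$ & $1$\\
$B_2$, $\alpha$ long, noncompact & $\mathbf3$ & $(1,1)$ & $1$\\ \hline
$D_4$ & $\mathbf2\otimes\mathbf2\otimes\mathbf2,\ \mathbf1$ & $(3,4),(1,0)$ & $[2\nu]/[\nu]$\\
$B_3$ & $\mathbf2\otimes\mathbf3,\ \mathbf1$ & $(2,3),(1,0)$ & $[2\nu]/[\nu]$\\
$G_2$, $\alpha$ long & $\mathbf4,\ \mathbf1$ & $(1,2),(1,0)$ & $[2\nu]/[\nu]$\\ \hline
$B_2$, $\alpha$ long, compact & $\mathbf3$ & $(1,2)$ & $1/[\nu]$\\ \hline
$A_1$, $\alpha$ noncompact & $\mathbf1$ & $(1,0)$ & $[\nu]$\\
$B_2$, $\alpha$ short & $\mathbf2,\ \mathbf1$ & $(1,1),(1,0)$ & $[2\nu]$\\
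$G_2$, $\alpha$ short & $\mathbf2,\ \mathbf1,\ \mathbf2$ & $(1,1),(1,0),(1,1)$ & $[2\nu]$\\ \hline
\end{tabular}
\caption{}
\end{table}

From now on $\Gamma$ is optimal, and $\cO^\C=G\cdot x_\eps$. Let $\mu_1,\dots,\mu_b$ be the weights $\nu$ of the lines in the second block of Table 1, and let $\nu_1,\dots,\nu_r$ be those of the third block. The table shows that $2b$ is the dimension of the $3$-eigenspace of $\sum_i\beta_i^\vee$ in $\fg$. Put $Q=\prod_{\nu>0}\nu^{\dim\fg^x_\nu}$.

\begin{Prop}\label{prop:phi}
The weights $\nu_1,\dots,\nu_r$ are mutually orthogonal, and
\[
\Phi=\frac{\prod_{i=1}^b(e^{\mu_i/2}+e^{-\mu_i/2})}{\prod_{j=1}^r[\nu_j]},\qquad
Q\,\nu_1\cdots\nu_r=2^b\prod_{\alpha\in\Delta_c^+}\alpha|_\fs,\qquad \dim\cO^\C=2(n+r).
\]
\end{Prop}
\begin{proof}
We claim that the last block of Table 1 does not occur. In its first row, $\Gamma\cup\{\alpha\}$ would be admissible. In the other two rows let $\beta\in\Gamma$ be the long root joined to $\alpha$. One of the short roots $\alpha$ and $\alpha+\beta$ is noncompact. Replacing $\beta$ by it gives an admissible set, since the span of the new set meets the rank two component in a line. In each case $\sum\IP{\beta_i}{\beta_i}^{-1}$ increases, so the claim holds.

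This gives the first formula. Comparing leading terms in $D_x=\Phi D_c$ gives the second, and in particular $\deg Q=d-r$. Since $\dim\fl^x=\dim\fh$ and $\dim\fg^x_{-\nu}=\dim\fg^x_\nu$, we get $\dim\fg^x=\dim\fh+2(d-r)$. This is the third formula.

Finally, if $r>0$, scale the form so that the squared root lengths are $1$ and $2$. Extend $\nu_j$ by zero on the orthogonal complement of $\fs$. It is then a short root $\alpha_j+\beta_{i(j)}$, with $\alpha_j$ long. The inner product of two long roots is an integer, and
\[
\IP{\alpha_j}{\alpha_{j'}}=\IP{\nu_j}{\nu_{j'}}+\IP{\beta_{i(j)}}{\beta_{i(j')}}.
\]
So $\IP{\nu_j}{\nu_{j'}}$ is an integer. For $j\ne j'$ it has absolute value less than $1$, hence is zero.
\end{proof}

Let $H_j=2^{-1}\nu_j^\vee\in\fs$, so that $\nu_i(H_j)=\delta_{ij}$. An element $w\in W_\Gamma$ permutes the $\pm\nu_j$, so it multiplies $\nu_1\cdots\nu_r$ by a sign $\zeta(w)$. By Proposition~\ref{prop:phi} we have $w\Phi=\zeta(w)\Phi$, and so Lemma~\ref{lem:sym} gives
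\begin{equation}\label{eqn:zeta}
s(w\eps)=\zeta(w)\,s(\eps).
\end{equation}
Let $\Omega_1,\Omega_2,\dots$ be the orbits of $W_\Gamma$ on $\Omega$. Choose $\eps^{(k)}\in\Omega_k$, and put $x_k=x_{\eps^{(k)}}$, $\gamma_k=\gamma_{\eps^{(k)}}$ and $\cO_k=K\cdot x_k$. By Lemma~\ref{lem:sym} the $\cO_k$ are distinct real forms of $\cO^\C$. They have dimension $n+r$ by \cite{KR}. Define
\begin{equation}\label{eqn:c}
c_k=s(\eps^{(k)})\,2^b\,\#\Omega_k .
\end{equation}
There may be other real forms of $\cO^\C$; they do not enter our formulas.

\begin{Prop}\label{prop:springer}
\textup{(1)} If $\sigma_K$ is Springer, then $r=0$ and $\sigma_K=\pi(\cO^\C,1)$.

\noindent\textup{(2)} Otherwise $r>0$, the group $W_\Gamma$ is transitive on $\Omega$, and every line of type $B_2$ with $\alpha$ long has $\alpha$ compact.

\noindent In both cases $\cO^\C$ is independent of the optimal set.
\end{Prop}
\begin{proof}
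Suppose that $\sigma_K=\pi(\cO',1)$. Then $\dim\cO'=2n$ by \cite[\S5]{MPVZ}. The average of $P_K$ over $W_L$ agrees with $P_K$ on $\fs$, so it is nonzero. Hence $\sigma_K$ occurs in $\Ind_{W_L}^W1$. Since $x$ is principal in $\fl$, this induced representation is the total cohomology of the Springer fiber of $x$ (\cite{AL,Lusztig}). But $\pi(\cO',1)$ occurs in that cohomology only if $x\in\overline{\cO'}$ (\cite{BM}). As $\dim\cO^\C=2(n+r)$, it follows that $r=0$ and $\cO'=\cO^\C$.

By \cite[\S\S6--7]{MPVZ}, if $\sigma_K$ is not Springer then $G_\R$ is locally one of the following groups. In the first two cases we use standard coordinates $u_1,\dots,u_p,v_1,\dots,v_q$.

(a) $Sp(p,q)$, $p\le q$. The noncompact roots are $\pm u_i\pm v_j$, and distinct members of an admissible set involve disjoint sets of coordinates. Up to $W_K$ and signs, the only optimal set is $\Gamma=\{u_i-v_i:i\le p\}$. All long roots are compact, $b=0$, and the $\nu_j$ are the roots $\pm(u_j+v_j)$ for $j\le p$. Changing the signs of $u_i$ and $v_i$ changes $\eps_i$ only.

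(b) $SO_e(2p,2q+1)$, $p>q+1$. The noncompact roots are $\pm u_i\pm v_j$ and $\pm u_i$. Distinct members of an admissible set again involve disjoint sets of coordinates, and at most one member is short. Up to $W_K$ and signs, the only optimal set is $\Gamma=\{u_i-v_i:i\le q\}\cup\{u_{q+1}\}$. The lines through $u_i+v_i$, $i\le q$, have type $B_3$, and $b=q$. The lines of type $B_2$ are those through $u_j$ for $j>q+1$, and the long roots $\pm u_j\pm u_{q+1}$ are compact. Each $\eps_i$ can be changed alone by a sign change in $W_K$, using $u_p$ to keep the number of changes among the $u_j$ even.

(c) $F_{4(-20)}$. The noncompact roots are the short roots $\frac12(\pm1,\pm1,\pm1,\pm1)$, and they are all conjugate under $W_K$. Two orthogonal short roots span a subsystem $B_2$, so $\Gamma$ is a single root. All long roots are compact, $b=0$, and the $\pm\nu_j$ are the six short roots orthogonal to $\Gamma$. The element $-1\in W_K$ interchanges the two points of $\Omega$.
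\end{proof}

\begin{Lem}\label{lem:line}
The restriction to $\fs$ of every element of $\sigma_K$ is a multiple of $P_K|_\fs$.
\end{Lem}
\begin{proof}
It is enough to consider $\xi\mapsto P_K(w\xi)$ for $w\in W$. If $w\Gamma$ contains a compact root, this function is zero on $\fs$. Otherwise $w\Gamma$ is an optimal set; mark its data with a prime. The polynomial $Q$ is defined without reference to $\fk$, so $Q'(w\xi)=\pm Q(\xi)$. Comparing degrees gives $r'=r$. The $w^{-1}\nu_j'$ span $r$ distinct lines that have, for $\Gamma$, type $B_2$ with $\alpha$ long. By Proposition~\ref{prop:springer}(2), they are the $\nu_j$ up to order and sign. Now apply the second formula of Proposition~\ref{prop:phi} to both $\Gamma$ and $w\Gamma$.
\end{proof}

\section{Lie algebra homology}\label{sec:hom}

This section shows that transverse characters satisfy a formula of Weyl type. We replace $T$ by a finite cover where necessary.

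Filter the standard complex for $H_\bullet(\fu,X)$ by the degree in $\fu\cap\fp$, as in \cite[\S5.2]{Vogan81}. The first term of the resulting spectral sequence is $H_\bullet(\fu\cap\fk,X\otimes\wedge^\bullet(\fu/\fu\cap\fk))$. By Kostant's theorem it has finite-dimensional $T$-weight spaces, and therefore so does $H_\bullet(\fu,X)$. By the Casselman--Osborne theorem \cite[Ch.~VII]{KV}, if $X$ has infinitesimal character $\lambda$, then $H_i(\fu,X)$ is finite under the center of $U(\fl)$, with infinitesimal characters in $W\lambda+\rho(\fu)$. So it is a Harish-Chandra $(\fl,T)$-module. Put
\[
Y(X)=\sum_i(-1)^iH_i(\fu,X)\otimes\C_{-\rho(\fu)} .
\]
This is additive in $X$. If $F$ is a finite-dimensional $(\fg,K)$-module, filtering it by $(\fl+\fu)$-submodules with $\fu$ acting trivially on the quotients gives $Y(X\otimes F)=Y(X)\otimes F$. For a Harish-Chandra $(\fl,T)$-module $Z$ we write $\mult_\eps(Z)=\mult_\eps(\gr Z)$.

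\begin{Lem}\label{lem:hom}
$D_x\,e^{\gamma_\eps}\chi_\eps(X)=\pm\mult_\eps Y(X)$, with a sign independent of $X$.
\end{Lem}
\begin{proof}
Let $M=\gr X=\bigoplus_jM_j$, and form the series $N=\sum_jD_c\ch M_j$. Each exponential occurs in only finitely many terms, because the functions $D_c\ch E$ for distinct $K$-types $E$ have no exponential in common. Taking the Euler characteristic of the spectral sequence above gives $\ch Y(X)=\pm D_nN$.

The graded Koszul complex $M\otimes\wedge^\bullet(V')^*$ computes $\Tor^{\C[\fp]}(M,\C[V])$, and $\sum_i(-1)^i\ch\wedge^i(V')^*=\pm D_n^2$. Take the Euler characteristic in each degree, multiply by $D_c$, and sum over the degrees. The sums converge by the remark on $N$ and by Lemma~\ref{lem:mult}(1). We obtain
\[
D_n\ch Y(X)=\pm D_n^2N=\pm D_c\sum_i(-1)^i\ch\Tor_i^{\C[\fp]}(M,\C[V]).
\]
The formula in Lemma~\ref{lem:mult}(1) recovers $\mult_\eps$ from the character, and it commutes with multiplication by exponentials. Hence $D_n\mult_\eps Y(X)=\pm D_c\,\ell_\eps(X)$ on $\fs$. Now use $\ell_\eps=\Lambda_\eps\chi_\eps$ and \eqref{eqn:ratio}.
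\end{proof}

Let $\Lambda$ be the lattice of weights of finite-dimensional $(\fg,K)$-modules. A virtual module $X$ with regular infinitesimal character $\lambda_0$ belongs to a unique coherent family $X(\lambda)$, $\lambda\in\lambda_0+\Lambda$, with $X(\lambda_0)=X$ (\cite[Thm.~7.2.7]{Vogan81}, \cite[\S4]{MPV}).

\begin{Prop}\label{prop:char}
There are integers $a_w$, depending on $X$ and $\eps$ and indexed by representatives $w$ of $W_L\backslash W$, such that for all $\lambda\in\lambda_0+\Lambda$
\[
e^{\gamma_\eps}\chi_\eps(X(\lambda))=\frac{\sum_w a_w\,e^{w\lambda}|_\fs}{D_x}.
\]
\end{Prop}
\begin{proof}
Write $Y(X)=\sum_wZ_w$, where $Z_w$ has infinitesimal character $w\lambda_0$. Each $Z_w$ is an integer combination of outer tensor products of a character of $\fs$ and of $\mathfrak{sl}_2$-modules whose weights fill a half string or a full string with multiplicity one. Such tensor products lie in evident coherent families, along which the multiplicity of $L_\eps$ is constant. So $Z_w$ lies in a coherent family $Z_w(\mu)$ with $\mult_\eps Z_w(\mu)=a_we^{\mu}|_\fs$ for an integer $a_w$. By Lemma~\ref{lem:hom} it suffices to show that
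\begin{equation}\label{eqn:Y}
Y(X(\lambda))=\sum_wZ_w(w\lambda).
\end{equation}
Suppose that this holds at a regular point $\lambda_1$, and let $\eta\in\Lambda$. Tensoring with the virtual module of character $\sum_{u\in W}e^{u\eta}$ gives
\[
\sum_uY(X(\lambda_1+u\eta))=\sum_{u,w}Z_w(w(\lambda_1+u\eta)).
\]
If $\IP{\lambda_1}{u\eta-\eta}\ne0$ for all $u\ne1$, then no $\lambda_1+u\eta$ with $u\neq1$ is $W$-conjugate to $\lambda_1+\eta$. Comparing infinitesimal characters then gives \eqref{eqn:Y} at $\lambda_1+\eta$. Any $\lambda$ can be reached from $\lambda_0$ in two such steps, since the intermediate point only has to avoid the zeros of finitely many nonzero polynomials.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

By Proposition~\ref{prop:phi}, the function $\Phi^{-1}$ is holomorphic near $0\in\fs$, with leading term $2^{-b}\nu_1\cdots\nu_r$. So Theorem~\ref{thm:loc} gives, for every virtual module $X$,
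\begin{equation}\label{eqn:lead}
2^b\sum_{\eps}s(\eps)\,e^{\gamma_\eps}\chi_\eps(X)=\dim DI_v(X)\cdot\nu_1\cdots\nu_r+(\text{terms of degree}>r).
\end{equation}

\begin{proof}[Proof of Theorem A]
If $X$ is small, each $\cO_k$ is either open in $AV(X)$ or disjoint from it. By Proposition~\ref{prop:iso}, each $\chi_\eps(X)$ is then the character of the isotropy representation at $x_\eps$. Apply $\partial_{H_1}\cdots\partial_{H_r}$ to \eqref{eqn:lead} and evaluate at $0$. The right side gives $\dim DI_v(X)$. The term $\eps=\eps^{(k)}$ on the left gives $2^bs(\eps^{(k)})\dim_r(\tau_k(X))$. An element $w\in W_\Gamma$ multiplies the differential operator by $\zeta(w)$. So by Lemma~\ref{lem:sym}(2) and \eqref{eqn:zeta}, all $\eps\in\Omega_k$ contribute equally. This proves the formula, and the remaining assertions are in Proposition~\ref{prop:springer}.
\end{proof}

We turn to Theorem B. The sign representation of $W_K$ occurs exactly once in the homogeneous polynomials of degree $d$, and hence so does $\sigma_K$. Let $\Pi$ be the $W$-equivariant projection from polynomials on $\fh^*$ onto $\sigma_K$ that kills all other degrees.

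Let $X$ have regular infinitesimal character, and let $\xi\in\fs$ be generic. Define $F_{\eps,\xi}(\lambda)$ to be the coefficient of $t^r$ in the Laurent expansion at $t=0$ of
\[
\frac{\big(e^{\gamma_\eps}\chi_\eps(X(\lambda))\big)(t\xi)}{\nu_1(\xi)\cdots\nu_r(\xi)} .
\]

\begin{Prop}\label{prop:indep}
$F_{\eps,\xi}$ is a polynomial in $\lambda$ of degree at most $d$, and $\Pi(F_{\eps,\xi})$ is independent of $\xi$.
\end{Prop}
\begin{proof}
We have $D_x(t\xi)=t^{d-r}Q(\xi)(1+O(t))$. By Propositions~\ref{prop:char} and \ref{prop:phi}, there is a constant $C$, independent of $\xi$, such that
\[
F_{\eps,\xi}(\lambda)=\frac{C}{P_K(\xi)}\sum_wa_w\frac{\IP{w\lambda}{\xi}^d}{d!}+(\text{a polynomial of degree}<d).
\]
Consider the $W$-invariant bilinear form $(f_1,f_2)=\partial(f_1)f_2$ on homogeneous polynomials of degree $d$. It is nondegenerate on $\sigma_K$, and $\Pi$ is the orthogonal projection. Let $f_\xi=\IP{\cdot}{\xi}^d/d!$. For $f\in\sigma_K$ we have $(\Pi f_\xi,f)=f(\xi)$. By Lemma~\ref{lem:line} this equals $P_K(\xi)$ times a linear function of $f$ that does not depend on $\xi\in\fs$. Hence there is $g\in\sigma_K$ with $\Pi f_\xi=P_K(\xi)\,g$ for all $\xi\in\fs$. Since $\Pi$ is equivariant,
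\[
\Pi(F_{\eps,\xi})(\lambda)=C\sum_wa_w\,g(w\lambda).\qedhere
\]
\end{proof}

\begin{Def}\label{def:m}
Put $m_\eps(X)=\Pi(F_{\eps,\xi})$. The \emph{multiplicity polynomial} of $X$ along $\cO_k$ is $m_k(X)=m_{\eps^{(k)}}(X)$.
\end{Def}

\begin{proof}[Proof of Theorem B]
Additivity and (1) follow from the same properties of $\chi_\eps$.

To prove (3), apply \eqref{eqn:lead} to $X(\lambda)$, evaluate at $t\xi$, and take the coefficient of $t^r$. This gives $DI_p(X)=2^b\sum_\eps s(\eps)F_{\eps,\xi}$. Since $DI_p(X)\in\sigma_K$, applying $\Pi$ gives
\[
DI_p(X)=2^b\sum_\eps s(\eps)\,m_\eps(X).
\]
For $w\in W_\Gamma$, Lemma~\ref{lem:sym}(2) shows that $F_{w\eps,w\xi}=\zeta(w)F_{\eps,\xi}$. Hence $m_{w\eps}(X)=\zeta(w)m_\eps(X)$ by Proposition~\ref{prop:indep}. By \eqref{eqn:zeta}, the product $s(\eps)m_\eps(X)$ is constant on each $\Omega_k$, and (3) follows.

For (2) we may assume that $X$ is irreducible. The constituents of $X(\lambda)$ occur in tensor products of $X$ with finite-dimensional modules. So their associated varieties lie in $AV(X)$, and they are small. If $r>0$, there is only one index $k$ by Proposition~\ref{prop:springer}, and (2) follows by comparing (3) with Theorem A.

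If $r=0$, Proposition~\ref{prop:iso} gives $F_{\eps^{(k)},\xi}(\lambda)=\dim\tau_k(X(\lambda))$. It remains to see that this polynomial already lies in $\sigma_K$. It is zero unless $\cO_k\subset AV(X)$, and in that case $AV(\ann X)=\overline{\cO^\C}$ by \cite[Thm.~8.4]{Vogan91}. The multiplicity polynomials of an irreducible module are multiples of its Goldie rank polynomial. That polynomial is homogeneous of degree $\#\Delta^+-\frac12\dim\cO^\C=d$ and generates $\pi(\cO^\C,1)$. These are theorems of Joseph \cite{Joseph} and Barbasch--Vogan \cite{BV1,BV2}, stated in this form in \cite[\S1]{MPV}. Since $\pi(\cO^\C,1)=\sigma_K$, the proof is complete.
\end{proof}

\section{Computation of the constants}\label{sec:comp}

Table 2 covers the groups excluded in \cite{MPVZ}. Its entries are read off from the proof of Proposition~\ref{prop:springer}. In each case there is a single constant, $c_1=\pm2^{l+b}$.

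\begin{table}[H]
\setlength{\extrarowheight}{4pt}
\begin{tabular}{|l|c|c|c|c|}
\hline
$G_\R$ & $\cO^\C$ & $n$ & $r$ & $|c_1|$\\ \hline
$Sp(p,q)$, $p\le q$ & $[2^{2p},1^{2q-2p}]$ & $2pq$ & $p$ & $2^p$\\
$SO_e(2p,2q+1)$, $p>q+1$ & $[3,2^{2q},1^{2(p-q-1)}]$ & $p(2q+1)$ & $p-q-1$ & $2^{2q+1}$\\
$F_{4(-20)}$ & $\widetilde A_1$ & $8$ & $3$ & $2$\\ \hline
\end{tabular}
\caption{}
\end{table}

For the other classical groups $r=0$, and $W_\Gamma$ acts on $\Omega$ by signed permutations. Counting its orbits gives Table 3. These constants were first computed, by a different method, in \cite[\S6]{MPVZ} and \cite{MPVZ2}.

\begin{table}[H]
\small
\setlength{\extrarowheight}{5pt}
\begin{tabular}{|l|l|c|l|}
\hline
$G_\R$ & $\Gamma$ & $b$ & the numbers $|c_k|$\\ \hline
$SU(p,q)$, $p\le q$ & $u_i-v_i$ $(i\le p)$ & $0$ & $\binom pk$, $0\le k\le p$\\
$Sp(4p,\R)$, $SO^*(4p)$, $SO^*(4p+2)$ & $u_{2i-1}+u_{2i}$ $(i\le p)$ & $0$ & $\binom pk$, $0\le k\le p$\\
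$Sp(4p+2,\R)$ & the same, and $2u_{2p+1}$ & $0$ & each $\binom pk$ twice\\
$SO_e(2p,2q+1)$, $p\le q+1$ & $u_i-v_i$ $(i<p)$, $u_p$ & $p-1$ & $4^{p-1},\ 4^{p-1}$\\
$SO_e(2p,2q)$, $p<q$ & $u_i-v_i$ $(i\le p)$, $u_p+v_p$ & $p-1$ & $4^{p-1},\ 4^{p-1},\ 2\cdot4^{p-1}$\\
$SO_e(2p,2p)$ & the same & $p-1$ & $4^{p-1}$ four times\\ \hline
\end{tabular}
\caption{}
\end{table}

For the other exceptional groups, $l$ is the number of factors in the Bala--Carter label of $\cO^\C$, and $b$ is read from the weighted Dynkin diagram. Table 4 checks the identity $\sum|c_k|=2^{l+b}$ against the machine computations of \cite[\S7]{MPVZ}.

\begin{table}[H]
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|l|c|c|c|c|l|}
\hline
$G_\R$ & $\cO^\C$ & $l$ & $b$ & $2^{l+b}$ & constants in \cite{MPVZ}\\ \hline
$E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$ & $3A_1$, $3A_1'$, $3A_1$ & 3 & 1 & 16 & $4,\ 12$\\
$E_{6(-14)}$ & $2A_1$ & 2 & 0 & 4 & $1,\ -2,\ 1$\\
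$E_{7(-25)}$ & $3A_1''$ & 3 & 0 & 8 & $-1,\ 3,\ -3,\ 1$\\
$E_{7(7)}$ & $4A_1$ & 4 & 3 & 128 & $64,\ -64$\\
$E_{8(8)}$ & $4A_1$ & 4 & 4 & 256 & $256$\\
$F_{4(4)}$ & $A_1+\widetilde A_1$ & 2 & 1 & 8 & $4,\ -4$\\
$G_{2(2)}$ & $\widetilde A_1$ & 1 & 1 & 4 & $4$\\ \hline
\end{tabular}
\caption{}
\end{table}

\section{Sharpness and examples}\label{sec:sharp}

The threshold $n+r$ is attained by virtual modules, and for $r>0$ the functional $\dim_r$ cannot be replaced by the dimension.

\begin{Prop}
Let $G_\R$ be linear. For each $k$ there is a virtual Harish-Chandra module $X$ such that the class of $\gr X$ is supported on $\overline{\cO}_k$ and $\dim DI_v(X)\ne0$. If $r>0$, its isotropy representation at $x_k$ can be taken to have virtual dimension zero.
\end{Prop}
\begin{proof}
Every equivariant bundle on $\cO_k$ extends to a coherent sheaf on $\overline{\cO}_k$, and $\gr$ maps onto the equivariant K-group of $\cN_\theta$ (\cite[\S1]{MPVZ}). So any virtual representation $\tau$ of $K^{x_k}$ arises from some $X$ with the stated support. The proof of Theorem A uses only the class of $\gr X$, and it gives $\dim DI_v(X)=c_k\dim_r(\tau)$. If $r=0$, take $\tau$ trivial.

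If $r>0$, let $W'$ be the stabilizer of $\eps^{(k)}$ in $W_\Gamma$, and put
\[
f=\sum_{w\in W'}w\prod_j(e^{\nu_j}-1).
\]
By \eqref{eqn:zeta} we have $\zeta=1$ on $W'$, so the leading term of $f$ is $\#W'\,\nu_1\cdots\nu_r$. The normalizer of $T_\Gamma$ in $K^{x_k}$ acts on $T_\Gamma$ through $W'$. Hence $f$ is a virtual character of the identity component of $K^{x_k}$. Inducing to $K^{x_k}$ gives a $\tau$ whose character on $T_\Gamma$ is a positive multiple of $f$. Then $\dim\tau=0$ and $\dim_r(\tau)\ne0$.
\end{proof}

\begin{Example}
The failure of the ordinary associated cycle is already visible for irreducible modules. For $SO_e(2p,1)$ with $p\ge2$, the cone $\cN_\theta$ is $\overline{\cO}_1$, so every module is small. The two discrete series with a given infinitesimal character are interchanged by a reflection in $O(2p)$. This reflection preserves $\cO_1$ and interchanges $S^+$ and $S^-$. So the two modules have the same associated cycle, while their index polynomials are opposite and nonzero.
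\end{Example}

\begin{Example}
Let $G_\R=SU(2,1)$, with compact roots $\pm(u_1-u_2)$. Take $\Gamma=\{u_2-u_3\}$ and $\xi_0=(2,-1,-1)$, and put $\nu=(u_1-u_2)|_\fs$. Then $\Phi=1$, $D_x=[\nu]$ and $c_+=c_-=1$. Let $X$ be the discrete series with Harish-Chandra parameter $\lambda$, where $\lambda_1>\lambda_3>\lambda_2$ and $\sum\lambda_i=0$. It has Gelfand--Kirillov dimension $3>n$. Its associated cycle is that of a principal series, whose Dirac index is zero.

The $K$-types of $X$ have multiplicity one. Their highest weights are obtained from the lowest one by adding nonnegative multiples of $u_1-u_3$ and $u_3-u_2$. Lemmas~\ref{lem:hom} and \ref{lem:mult}(1) then give
\[
e^{\gamma_+}\chi_+(X)=\frac{e^{\lambda_2\nu}}{[\nu]},\qquad e^{\gamma_-}\chi_-(X)=-\frac{e^{\lambda_1\nu}}{[\nu]} .
\]
So $m_+(X)=\lambda_2$ and $m_-(X)=-\lambda_1$. Their sum is $-(\lambda_1-\lambda_2)=DI_p(X)$. Multiplicities along orbits that are not maximal may thus be negative or fractional.
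\end{Example}

\begin{Rem}
For some linear groups the passage to large modules is needed to reach any nonzero index polynomial. If $G_\R$ is linear and $X$ is irreducible with $DI_v(X)\neq0$, then the infinitesimal character of $X$ is conjugate to a character of $T$ shifted by $\rho$ (see \cite[\S2]{MPV}). It is therefore integral, so $AV(\ann X)$ is the closure of a special orbit (\cite{BV1,BV2}). For $G_{2(2)}$ and $E_{8(8)}$, among others, $\cO^\C$ is not special. For these groups every small module has $DI_p(X)=0$, and the nonzero index polynomials are described only by Theorem B.
\end{Rem}

\end{document}
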